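# One Neumann series proves the Fornasier–Rauhut discretization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasier and Rauhut proved that sampling a continuous frame whose kernel has small oscillation gives a Banach frame and an atomic decomposition for the associated coorbit spaces, with a common dual frame. We give a short, self-contained proof. It uses one error kernel, its adjoint, and two pointwise estimates. It also weakens their smallness condition to the requirement that the oscillation kernel have norm less than 1. The constant 1 is optimal.

## 1. Introduction

### Previous results

Let $R$ be the reproducing kernel of a continuous frame $(\psi_x)$. Suppose that the oscillation of $R$ over a covering $(U_i)$ has weighted Schur norm less than $\delta$. (Definitions are in Section 2.) The main theorem of Fornasier and Rauhut [FR, Theorem 5.7] assumes

$$
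\delta\,\bigl(\|R\|_m+\max\{C_{m,\mathcal U}\|R\|_m,\ \|R\|_m+\delta\}\bigr)\le 1. \tag{FR}
$$

It concludes that, for any points $x_i\in U_i$, the family $(\psi_{x_i})$ is a Banach frame and an atomic decomposition, and that one dual frame serves both purposes.

The proof follows Gröchenig's method for groups [G]. Given a partition of unity $(\phi_i)$, that method has three approximations of the identity on the range of $R$:

$$
\begin{aligned}
T_\Phi F&=\sum_i\Big(\int F\phi_i\Big)R(\cdot,x_i),\\
S_\Phi F&=\sum_iF(x_i)\,R\phi_i,\\
U_\Phi F&=\sum_i\Big(\int\phi_i\Big)F(x_i)\,R(\cdot,x_i).
\end{aligned}
$$

The first, due to Feichtinger and Gröchenig [FG], gives atomic decompositions. The second gives Banach frames. The common dual frame is obtained by inverting the third, which is first compared with $S_\Phi$. This comparison is the source of (FR). Remark 5.1 of [FR] states that $\delta\le1$ suffices for an atomic decomposition alone and $\delta\le\|R\|_m^{-1}$ for a Banach frame alone, in both cases without dual frames.

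The proof in [FR] rests on more than a dozen auxiliary results. Holighaus and Balazs [HB] corrected it and allowed phase factors. Rauhut and Ullrich [RU] extended the theory, for tight frames, to more function spaces. The most streamlined treatment I know is that of Kempka, Schäfer and Ullrich [KSU], for Parseval frames and quasi-Banach spaces. After developing the basic theory of coorbit spaces, they reduce discretization to three lemmas, on analysis, synthesis and the inversion of $U_\Phi$. The inversion still uses the estimate of [FR].

Two other developments do not contain the theorem. The simplified theory of van Velthoven and Voigtlaender [VV] requires a group. Freeman and Speegle [FS] show that every bounded continuous frame has some sampling that is a Hilbert space frame.

### What is new

1. **The operator $U_\Phi$ is unnecessary, and so is the comparison with $S_\Phi$.** We use the single error kernel $D=R-T_\Phi$ and invert on the whole function space, rather than on the range of $R$. Then $(\mathrm{Id}-D^*)^{-1}$ gives the Banach frame and $(\mathrm{Id}-D)^{-1}$ gives the atomic decomposition. The two dual frames agree because these operators are adjoint.

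2. **The supporting theory reduces to two short lemmas**, both proved here. We need no atomic description of the test space, no weak-∗ approximation by Hilbert space vectors, no decomposition spaces of measures, and no permutation lemma for sequence spaces. These are Theorem 3.3 and Lemmas 3.5, 5.5 and 5.4 of [FR].

3. **The theorem is stronger.** Condition (FR) forces $\delta\le\sqrt2-1$, since $\|R\|_m\ge1$. We prove the whole theorem for $\delta\le1$, with explicit bounds, and show that it can fail for every $\delta>1$.

Some ingredients have precedents besides $T_\Phi$. The operator $-D^*$ is used by Nashed and Sun [NS, proof of Theorem 3.1], who reconstruct functions in reproducing kernel subspaces of $L^p(\mathbb R^d)$ from samples under an oscillation bound less than 1. The pointwise estimates (3) and (4) below are standard in coorbit theory. Rank-one kernels are used in [FR], and embeddings like the one in Lemma 1(i) are studied in [HV].

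Beyond elementary integration and operator theory, we use only the Hahn–Banach theorem, the duality $(L^1)^*=L^\infty$, and Schur's test.

## 2. Setting and statement

**Frames.** Let $X$ be a σ-compact, locally compact Hausdorff space with a Radon measure $\mu$ of full support. Write

$$
(F,G)=\int F\overline G\,d\mu,\qquad KF(x)=\int K(x,y)F(y)\,d\mu(y),\qquad K^*(x,y)=\overline{K(y,x)}.
$$

Let $(\psi_x)_{x\in X}$ be a weakly continuous frame in a separable Hilbert space $\mathcal H\neq\{0\}$. Thus $Vf(x)=\langle f,\psi_x\rangle$ satisfies $\|Vf\|_{L^2}\asymp\|f\|$. The frame operator $S$, given by $\langle Sf,g\rangle=(Vf,Vg)$, is positive and invertible. Put

$$
Wf(x)=\langle f,S^{-1}\psi_x\rangle,\qquad R(x,y)=\langle\psi_y,S^{-1}\psi_x\rangle,\qquad R_y=R(\cdot,y)=W\psi_y=VS^{-1}\psi_y .
$$

Then $R^*=R$ and $RF(x)=(F,R_x)$. For $f,g\in\mathcal H$,

$$
\langle f,g\rangle=(Vf,Wg)=(Wf,Vg),\qquad RVf=Vf,\qquad RWf=Wf. \tag{1}
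$$

The first formula restates the definition of $S$. The other two are its cases $g=\psi_x$ and $g=S^{-1}\psi_x$, so they hold at every point.

**Function spaces.** Let $m$ be a continuous symmetric weight on $X\times X$, bounded on the diagonal, with $1\le m(x,y)\le m(x,z)m(z,y)$. Let $\mathcal A_m$ be the space of measurable kernels for which

$$
\|K\|_m=\max\Big\{\operatorname*{ess\,sup}_x\int|K|m\,d\mu(y),\ \operatorname*{ess\,sup}_y\int|K|m\,d\mu(x)\Big\}<\infty .
$$

Note that $\|K^*\|_m=\|K\|_m$. Call a nonzero Banach space $Y$ of functions on $X$ *admissible* if it satisfies the two conditions of [FR]:

- **(Y1)** $Y$ embeds continuously in $L^1_{\rm loc}$ and is solid: if $F$ is measurable, $G\in Y$ and $|F|\le|G|$ a.e., then $F\in Y$ and $\|F\|_Y\le\|G\|_Y$.
- **(Y2)** Each $K\in\mathcal A_m$ maps $Y$ into $Y$, with $\|KF\|_Y\le\|K\|_m\|F\|_Y$.

Fix $o\in X$ and let $v(x)=m(x,o)$. Then $m(x,y)\le v(x)v(y)$ and $v(x)\le m(x,y)v(y)$. The spaces $L^1_v$ and $L^\infty_{1/v}$ have norms $\|Fv\|_{L^1}$ and $\|F/v\|_{L^\infty}$.

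Schur's test [Fo, Theorem 6.18] says that (Y2) holds for $Y=L^p$, $1\le p\le\infty$, with $m\equiv1$. Hence $L^1_v$, $L^2$ and $L^\infty_{1/v}$ are admissible. By Fubini's theorem,

$$
(KF,G)=(F,K^*G)\qquad(K\in\mathcal A_m,\ F\in L^\infty_{1/v},\ G\in L^1_v). \tag{2}
$$

**Coverings.** Let $\mathcal U=(U_i)_{i\in I}$ be a countable covering of $X$ by relatively compact measurable sets such that

$$
\sum_i\mathbf 1_{U_i}\le N,\qquad \mu(U_i)\ge d>0,\qquad m\le C_{m,\mathcal U}\ \text{ on each }U_i\times U_i .
$$

The coverings allowed in [FR] have these properties. The sequence spaces $Y^\flat$ and $Y^\natural$ consist of the sequences for which, respectively,

$$
\|\lambda\|_{Y^\flat}=\Big\|\sum_i|\lambda_i|\mathbf 1_{U_i}\Big\|_Y<\infty,\qquad
\|\lambda\|_{Y^\natural}=\Big\|\sum_i\frac{|\lambda_i|}{\mu(U_i)}\mathbf 1_{U_i}\Big\|_Y<\infty .
$$

**Oscillation.** Define

$$
\omega(x,y)=\sup\{|R(x,y)-R(x,z)|:\ y,z\in U_i\text{ for some }i\}.
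$$

As in [FR], we assume throughout that $R,\omega\in\mathcal A_m$. Property $D[\delta,m]$ of [FR] requires $\|\omega\|_m<\delta$. Put

$$
\theta=\|\omega\|_m,\qquad M=|R|+\omega,\qquad B=\|R\|_m+\theta\ \ge\ \|M\|_m .
$$

For $y,z\in U_i$ we have $|R(x,z)|\le M(x,y)$. Integrating this against $|F(x)|$, or averaging it over $y\in U_i$, gives our two pointwise estimates:

$$
|RF(z)|\le (M^*|F|)(y)\qquad(y,z\in U_i), \tag{3}
$$

$$
|R_z|\le\mu(U_i)^{-1}M\mathbf 1_{U_i}\qquad(z\in U_i). \tag{4}
$$

**Coorbit spaces.** The test spaces are

$$
\mathcal H^1_v=\{g\in\mathcal H:Vg\in L^1_v\},\qquad \mathcal K^1_v=\{g\in\mathcal H:Wg\in L^1_v\},
$$

with norms $\|Vg\|_{L^1_v}$ and $\|Wg\|_{L^1_v}$. By (4), every $R_x$ lies in $L^1_v$, so $\psi_x\in\mathcal K^1_v$ and $S^{-1}\psi_x\in\mathcal H^1_v$.

A prime will denote the space of bounded conjugate-linear functionals, and $\langle f,g\rangle=f(g)$. The formulas defining $V$ and $W$ then make sense on $(\mathcal K^1_v)'$ and $(\mathcal H^1_v)'$ respectively. Set

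$$
\mathrm{Co}\,Y=\{f\in(\mathcal K^1_v)':Vf\in Y\},\qquad
\widetilde{\mathrm{Co}}\,Y=\{f\in(\mathcal H^1_v)':Wf\in Y\},
$$

with norms $\|Vf\|_Y$ and $\|Wf\|_Y$.

**Theorem.** *Assume $\theta<1$, and choose any points $x_i\in U_i$. There are vectors $e_i\in\mathcal H^1_v$ such that the following hold for every admissible $Y$.*

**(A) Banach frame.** *For all $f\in\mathrm{Co}\,Y$,*

$$
(1-\theta)\|f\|_{\mathrm{Co}\,Y}\le\|(\langle f,\psi_{x_i}\rangle)_i\|_{Y^\flat}\le NB\,\|f\|_{\mathrm{Co}\,Y}.
$$

*There is a bounded linear map $\Omega:Y^\flat\to\mathrm{Co}\,Y$ sending $(\langle f,\psi_{x_i}\rangle)_i$ to $f$. If the finite sequences are dense in $Y^\flat$, then $f=\sum_i\langle f,\psi_{x_i}\rangle e_i$, with unconditional convergence in $\mathrm{Co}\,Y$.*

**(B) Atomic decomposition.** *For $\lambda\in Y^\natural$, the series $\sum_i\lambda_i\psi_{x_i}$ converges unconditionally in the weak-∗ topology of $(\mathcal H^1_v)'$. Its sum lies in $\widetilde{\mathrm{Co}}\,Y$ and has norm at most $B\|\lambda\|_{Y^\natural}$. If the finite sequences are dense in $Y^\natural$, the series converges unconditionally in norm. Every $f\in\widetilde{\mathrm{Co}}\,Y$ satisfies*

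$$
f=\sum_i\langle f,e_i\rangle\psi_{x_i},\qquad
\frac1B\|f\|_{\widetilde{\mathrm{Co}}\,Y}\le\|(\langle f,e_i\rangle)_i\|_{Y^\natural}\le\frac{NB}{1-\theta}\|f\|_{\widetilde{\mathrm{Co}}\,Y}.
$$

Condition (FR) implies $\delta^2\le1$, hence $\theta<1$. So this contains [FR, Theorem 5.7]. The definitions of Banach frames and atomic decompositions also require the spaces involved to be complete, and the sequence spaces to have continuous coordinates. The next section includes these facts.

## 3. Two lemmas

Let $Y$ be admissible.

**Lemma 1.**

(i) *Each $\mathbf 1_{U_i}$ lies in $Y$. There is a constant $C$ such that*

$$
\int|G|\,|Wg|\,d\mu\le C\|G\|_Y\|g\|_{\mathcal K^1_v}\qquad(G\in Y,\ g\in\mathcal K^1_v).
$$

*Thus $\langle W^*G,g\rangle:=(G,Wg)$ defines $W^*G\in(\mathcal K^1_v)'$.*

(ii) *For $G\in Y$ we have $VW^*G=RG$ everywhere. In particular, $W^*:Y\to\mathrm{Co}\,Y$ is bounded.*

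(iii) *For $f\in(\mathcal K^1_v)'$ we have $Vf\in L^\infty_{1/v}$, $W^*Vf=f$, and $RVf=Vf$ everywhere.*

*The same statements hold after exchanging $V\leftrightarrow W$, $\mathcal H^1_v\leftrightarrow\mathcal K^1_v$ and $\mathrm{Co}\leftrightarrow\widetilde{\mathrm{Co}}$.*

*Proof.* (i) Write $[b]=\max\{\|vb\|_{L^1},\|vb\|_{L^\infty}\}$. Each $[\mathbf 1_{U_i}]$ is finite. Let $[b]<\infty$. Since $m(x,y)\le v(x)v(y)$, the kernel $\mathbf 1_{U_i}(x)|b(y)|$ has $\mathcal A_m$-norm at most $[\mathbf 1_{U_i}][b]$. Applying it to $|G|$ gives

$$
\Big\|\Big(\int|Gb|\,d\mu\Big)\mathbf 1_{U_i}\Big\|_Y\le[\mathbf 1_{U_i}]\,[b]\,\|G\|_Y .
$$

Take $G\ne0$ and $b=\mathbf 1_{U_j}$, with $j$ chosen to make the integral positive. This shows $\mathbf 1_{U_i}\in Y$. Fixing one $i$, we now obtain $\int|Gb|\,d\mu\le C[b]\|G\|_Y$ for all $G$ and $b$.

It remains to bound $[b]$ for $b=Wg$. Since $b=Rb$, estimate (3) gives

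$$
v(z)|b(z)|\le C_{m,\mathcal U}\,v(y)(M^*|b|)(y)\qquad(y,z\in U_j).
$$

Averaging over $y\in U_j$, for each $j$, yields $\|vb\|_{L^\infty}\le C_{m,\mathcal U}\,d^{-1}B\,\|b\|_{L^1_v}$. This proves (i).

(ii) We have $VW^*G(x)=(G,W\psi_x)=(G,R_x)=RG(x)$.

(iii) The map $W$ embeds $\mathcal K^1_v$ isometrically in $L^1_v$. By Hahn–Banach, $f=W^*G$ for some $G\in L^\infty_{1/v}$. By (ii), $Vf=RG\in L^\infty_{1/v}$. For $g\in\mathcal K^1_v$, formulas (2) and (1) give

$$
(Vf,Wg)=(G,RWg)=(G,Wg)=\langle f,g\rangle .
$$

So $W^*Vf=f$. Applying $V$ and using (ii) gives $RVf=Vf$.

Finally, replacing $(\psi_x)$ by the frame $(S^{-1}\psi_x)$, whose frame operator is $S^{-1}$, leaves $R$ unchanged and makes the stated exchanges. ∎

By (ii) and (iii), $V$ maps $\mathrm{Co}\,Y$ isometrically onto the closed subspace $\{F\in Y:RF=F\}$. So $\mathrm{Co}\,Y$ is a Banach space, and likewise $\widetilde{\mathrm{Co}}\,Y$.

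By (1) and the case $Y=L^2$, the inner product embeds $\mathcal H$ in both anti-duals. For $G\in L^2$, the functional $W^*G$ is the vector of $\mathcal H$ given by the Hilbert space adjoint of $W$.

**Lemma 2.** *The spaces $Y^\flat$ and $Y^\natural$ are Banach spaces with continuous coordinates, and they contain the finite sequences. If the finite sequences are dense, then $\lambda\mathbf 1_J\to\lambda$ in norm as the finite set $J$ increases to $I$.*

*Proof.* The two spaces differ by a rescaling of coordinates, so consider $Y^\flat$. It contains the finite sequences by Lemma 1(i). Coordinates are continuous because $|\lambda_i|\,\|\mathbf 1_{U_i}\|_Y\le\|\lambda\|_{Y^\flat}$.

Suppose $\sum_n\|\lambda^{(n)}\|_{Y^\flat}<\infty$. Then $\sum_n\lambda^{(n)}$ converges coordinatewise, and

$$
\sum_i\Big|\sum_{n>k}\lambda_i^{(n)}\Big|\mathbf 1_{U_i}\le\sum_{n>k}\Big(\sum_i|\lambda_i^{(n)}|\mathbf 1_{U_i}\Big).
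$$

The series over $n$ on the right converges absolutely in $Y$. Its limit is its pointwise sum, since $Y\hookrightarrow L^1_{\rm loc}$, and its norm tends to $0$ as $k\to\infty$. Solidity now gives completeness.

For the last claim, let $\kappa$ be a finite sequence close to $\lambda$. Then $|\lambda-\lambda\mathbf 1_J|\le|\lambda-\kappa|$ whenever $J\supset\operatorname{supp}\kappa$. ∎

## 4. Proof of the theorem

### Step 1. The error kernel

Enumerate $I$, and let $h_i$ be the indicator function of $U_i\setminus\bigcup_{j<i}U_j$. These sets partition $X$. Define

$$
D(x,y)=R(x,y)-\sum_iR(x,x_i)\overline{h_i(y)} .
$$

Each column $D(\cdot,y)$ equals $R_y-R_{x_i}$ for an index $i$ with $y\in U_i$. Therefore $|D|\le\omega$. Also $R$ fixes each column, by (1), so Fubini's theorem gives $RD=D$ as operators on $Y$.

For $F\in Y$, the definition of $D$ gives

$$
D^*F=RF-\sum_i(RF)(x_i)\,h_i,\qquad DF=RF-\sum_i(F,h_i)\,R_{x_i}. \tag{5}
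$$

The first sum has at most one nonzero term at each point. In the second, termwise integration is justified a.e. by $\sum_i|R(x,x_i)h_i(y)|\le M(x,y)$.

Since $\|D\|_m=\|D^*\|_m\le\theta<1$, the Neumann series inverts $\mathrm{Id}-D$ and $\mathrm{Id}-D^*$ on every admissible space. Both inverses have norm at most $(1-\theta)^{-1}$. They do not depend on the space, because convergence in an admissible space implies convergence in $L^1_{\rm loc}$.

Define

$$
b_i=(\mathrm{Id}-D^*)^{-1}h_i,\qquad e_i=W^*b_i .
$$

Since $b_i\in L^2$, we have $e_i\in\mathcal H$. Since $b_i\in L^1_v$, we have $Ve_i=Rb_i\in L^1_v$. So $e_i\in\mathcal H^1_v$, and $e_i$ does not depend on $Y$.

### Step 2. Proof of (A)

Let $f\in\mathrm{Co}\,Y$ and $F=Vf$, so that $RF=F$ everywhere. By (3),

$$
\sum_i|F(x_i)|\mathbf 1_{U_i}\le N\,M^*|F| ,
$$

which gives the upper bound. By (5),

$$
(\mathrm{Id}-D^*)F=\sum_iF(x_i)h_i . \tag{6}
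$$

Since $|h_i|\le\mathbf 1_{U_i}$, this gives the lower bound. Define

$$
\Omega\lambda=W^*(\mathrm{Id}-D^*)^{-1}\sum_i\lambda_ih_i .
$$

This is a composition of bounded maps $Y^\flat\to Y\to Y\to\mathrm{Co}\,Y$. By (6), it sends $(F(x_i))_i$ to $W^*Vf=f$. It sends the $i$-th unit sequence to $e_i$. If the finite sequences are dense, Lemma 2 therefore gives $f=\sum_iF(x_i)e_i$, unconditionally in norm.

### Step 3. Proof of (B)

*Synthesis.* Let $\lambda\in Y^\natural$. By (4),

$$
\sum_i|\lambda_i|\,|R_{x_i}|\le M\Big(\sum_i\frac{|\lambda_i|}{\mu(U_i)}\mathbf 1_{U_i}\Big)\in Y .
$$

So $G=\sum_i\lambda_iR_{x_i}$ converges absolutely a.e., and $\|G\|_Y\le B\|\lambda\|_{Y^\natural}$. Put $T\lambda=V^*G$.

For $g\in\mathcal H^1_v$, the majorant above is integrable against $|Vg|$, by Lemma 1(i). Dominated convergence and (1) give

$$
\langle T\lambda,g\rangle=(G,Vg)=\sum_i\lambda_i\langle\psi_{x_i},g\rangle ,
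$$

with absolute convergence. Thus $\sum_i\lambda_i\psi_{x_i}$ converges unconditionally weak-∗ to $T\lambda$. Taking $g=S^{-1}\psi_x$ shows $WT\lambda=G$, so $T:Y^\natural\to\widetilde{\mathrm{Co}}\,Y$ has norm at most $B$. The claim about norm convergence follows from Lemma 2.

*Expansion.* Let $f\in\widetilde{\mathrm{Co}}\,Y$ and put

$$
u=(\mathrm{Id}-D)^{-1}Wf\in Y\cap L^\infty_{1/v}.
$$

By Lemma 1 and (2),

$$
\langle f,e_i\rangle=(Wf,Rb_i)=(Wf,b_i)=((\mathrm{Id}-D)u,b_i)=(u,(\mathrm{Id}-D^*)b_i)=(u,h_i).
$$

Moreover $u=Wf+Du$, and $R$ fixes both terms. So $u=Ru$ a.e. By (3),

$$
|(u,h_i)|\le\mu(U_i)\,(M^*|u|)(y)\qquad(y\in U_i).
$$

Summing over $i$, we obtain

$$
\|(\langle f,e_i\rangle)_i\|_{Y^\natural}\le N\,\big\|M^*|u|\big\|_Y\le\frac{NB}{1-\theta}\|f\|_{\widetilde{\mathrm{Co}}\,Y}.
$$

Finally, by (5),

$$
Wf=u-Du=Ru-Du=\sum_i\langle f,e_i\rangle R_{x_i}.
$$

Applying $V^*$ gives $f=T(\langle f,e_i\rangle)_i$. This is the required expansion, and $\|T\|\le B$ gives the remaining lower bound. ∎

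## 5. Sharpness and complements

**The constant 1 is optimal.** Let $X=\{0,1\}$ with $\mu(\{0\})=\varepsilon>0$ and $\mu(\{1\})=1$. Take $\mathcal H=\mathbb C$, $\psi_0=0$, $\psi_1=1$ and $m\equiv1$, and cover $X$ by the single set $X$. All standing assumptions of [FR] hold. We have

$$
R(x,y)=\psi_x\psi_y,\qquad \omega(x,y)=\psi_x,\qquad \|\omega\|_m=1+\varepsilon .
$$

Sampling at $0$ gives only the zero vector, so (A) and (B) both fail. Hence property $D[\delta,m]$ implies the conclusions in general if and only if $\delta\le1$.

**The canonical dual frame.** The frame $(S^{-1}\psi_x)$ has the same kernels $R$ and $\omega$. Applying the theorem to it gives [FR, Theorem 5.8], again for all $\delta\le1$.

**Membership.** For $Y=L^\infty_{1/v}$, the coorbit spaces are the full anti-duals, by Lemma 1(iii). The formulas for $\Omega$ and $T$ do not depend on $Y$. Hence, for any admissible $Y$, a functional $f\in(\mathcal K^1_v)'$ lies in $\mathrm{Co}\,Y$ exactly when $(\langle f,\psi_{x_i}\rangle)_i\in Y^\flat$. Likewise, $f\in(\mathcal H^1_v)'$ lies in $\widetilde{\mathrm{Co}}\,Y$ exactly when $(\langle f,e_i\rangle)_i\in Y^\natural$.

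**Phase factors.** In [HB], the oscillation is defined using $|R(x,y)-\Gamma(y,z)R(x,z)|$, where $|\Gamma|=1$. The theorem holds for this oscillation too, provided each $\Gamma(\cdot,x_i)$ is measurable. The bound $|R(x,z)|\le M(x,y)$ is unchanged, and so are (3), (4) and both lemmas. In Step 1, multiply $h_i$ by $\overline{\Gamma(\cdot,x_i)}$. The columns of $D$ become $R_y-\Gamma(y,x_i)R_{x_i}$, so again $|D|\le\omega$ and $RD=D$. The rest of Section 4 applies word for word.
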